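# THE DENSITY OF STATES OF SPARSE RANDOM GRAPHS AT HIGH ENERGY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the behavior at infinity of the limiting spectral measure of sparse random graphs, for degree distributions ranging from power laws to the Poisson law. The formulas predicted by Rodgers and Bray (1988) and by Dorogovtsev, Goltsev, Mendes and Samukhin (2003) hold once integrated, but in general they fail locally. In the square of the energy, the measure splits into narrow peaks, one for each degree. For power law degrees there is a transition at exponent 3, below which the peaks disappear and the predicted density is correct. For the Erdős–Rényi graph we also find the depth of the valleys between the peaks, and an asymptotic equivalent of the moments.

**Keywords:** sparse random graph, density of states, Galton–Watson tree, single defect approximation, regular variation, hazard rate, Bell numbers.

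## 1. Introduction.

Consider a large random graph in which a proportion $p_k$ of the vertices have degree $k$. Standard examples are the configuration model and the Erdős–Rényi graph $G(n,d/n)$, for which $(p_k)$ is Poisson with mean $d$. As the number of vertices grows, the empirical distribution of the adjacency eigenvalues converges to a symmetric probability measure $\mu$ (Khorunzhy, Shcherbina and Vengerovsky, 2004; Zakharevich, 2006; Bordenave and Lelarge, 2010). No formula for $\mu$ is known in general. Its support is unbounded when the degrees are, and this paper is about its tail.

Physicists have made precise predictions for the density $\rho$ of $\mu$ at large $\lambda$. For the Erdős–Rényi graph, Rodgers and Bray (1988) found by the replica method that
$$\rho(\lambda)\asymp (ed/\lambda^2)^{\lambda^2}. \tag{1.1}$$
Semerjian and Cugliandolo (2002) recovered (1.1) from the single defect approximation of Biroli and Monasson (1999). That approximation attaches a point mass to each large degree, and (1.1) results from smoothing these masses. They asked for the correction due to the fluctuating degrees of the neighbors. They also asked for the link with the moment bounds of Bauer and Golinelli (2001). For degree distributions decaying more slowly than an exponential, Dorogovtsev, Goltsev, Mendes and Samukhin (2003) obtained
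$$\rho(\lambda)\sim 2\lambda\, p_{\lambda^2} \tag{1.2}$$
from an effective medium approximation, and argued that it is asymptotically exact.

Rigorous work has concentrated on the extreme eigenvalues of the finite graph, which are close to the square roots of the largest degrees. See Krivelevich and Sudakov (2003), Benaych-Georges, Bordenave and Knowles (2019) and Alt, Ducatez and Knowles (2023). For heavy tailed degrees, see Mihail and Papadimitriou (2002), Chung, Lu and Vu (2003) and Buc-d'Alché and Knowles (2026). The result closest to ours is the following, which we state for fixed $d$.

**Theorem.** (Hiesmayr and McKenzie, 2023). *With high probability, each of the $\exp(\log^{1/8}n)$ largest eigenvalues of $G(n,d/n)$ is of the form*
$$\Bigl(k+\frac sk+\frac{d^2+d}{k}\Bigr)^{1/2}+O\Bigl(\Bigl(\frac{\log\log n}{\log n}\Bigr)^{11/6}\Bigr),$$
*where $k$ and $s$ are the numbers of vertices at distance $1$ and $2$ from some vertex.*

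Such results describe a vanishing fraction of the eigenvalues, at energies growing with $n$, and these eigenvalues carry no mass under $\mu$. At a fixed energy, the vertices of large degree have positive density and interact. To our knowledge, the validity of (1.1) and (1.2) has remained open.

Since $\mu$ may have atoms, we read these formulas as statements on the mass of intervals of fixed length in the variable $x=\lambda^2$. We show that both give the right mass per unit length. However, for the Poisson law and for all the regular degree distributions of finite variance considered below, this mass concentrates near an arithmetic progression. Between its points, (1.1) is too large by a factor exponential in $\lambda^2$. For power laws of exponent less than $3$, the interaction between large degrees spreads the mass evenly, and (1.2) holds.

Section 2 sets up the notation and states the results. Section 3 applies them to the usual degree distributions. Section 4 contains the proofs.

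## 2. Main results.

We first describe the degree distributions, then the measure $\mu$. The theorems are in the third subsection.

### 2.1. Degree distributions and hazard rate.

Let $D$ have distribution $(p_k)_{k\ge0}$, with $0<\mathbb ED<\infty$. Let $\hat D$ have distribution
$$\hat p_j=(j+1)p_{j+1}/\mathbb ED .$$
We write $m$ and $\sigma^2$ for the mean and variance of $\hat D$ when they are finite. We write $S_k$ for a sum of $k$ independent copies of $\hat D$.

We consider two classes of distributions. In the first, $p_k$ is regularly varying of index $-\tau$ with $\tau>2$. In the second, $p_k$ is ultimately positive and the discrete hazard rate $h(k)=\log(p_k/p_{k+1})$ satisfies
$$\begin{gathered}h\text{ is regularly varying of index }\beta-1,\quad 0\le\beta<2,\\ kh(k)\to\infty,\qquad h\text{ has a limit in }[0,\infty].\end{gathered} \tag{2.1.1}$$
The last requirement is automatic unless $\beta=1$. This is a lattice form of the hazard rate condition in Barbe and McCormick (2005), except that $h$ need not tend to $0$. It covers log-normal, Weibull, geometric and Poisson tails. It excludes tails as light as $e^{-k^2}$.

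Set $Q(k)=-\log p_k$. Under (2.1.1), Karamata's theorem (Bingham, Goldie and Teugels, 1989, §1.5) shows that $Q$ is regularly varying of index $\beta$ and that $kh(k)/Q(k)\to\beta$. Since $kh(k)\to\infty$, we also have $Q(k)/\log k\to\infty$ and, for every $a\ge0$,
$$\sum_{j\ge k}j^ap_j=O(k^{a+1}p_k). \tag{2.1.2}$$

### 2.2. Spectral measure and trace.

The graphs above converge locally to the unimodular Galton–Watson tree. Its root $o$ has $D$ children. Every other vertex has, independently, a number of children distributed as $\hat D$. The adjacency operator $A$ of this tree is almost surely essentially self-adjoint, and $\mu$ is the expectation of its spectral measure at $\delta_o$ (Bordenave, 2017; Bordenave, Sen and Virág, 2017).

The bounded operators which depend measurably on the tree, and not on the position of the root, form a von Neumann algebra. It has the faithful normal trace $\operatorname{tr}B=\mathbb E\langle\delta_o,B\delta_o\rangle$ (Aldous and Lyons, 2007, §5). The $\mu$-measure of a set is the trace of the corresponding spectral projection of $A$.

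We need two standard properties of such a trace. First, the projections onto the closed range of $B$ and onto $(\ker B)^\perp$ have the same trace. Second, if $P\wedge P'$ projects onto the intersection of the ranges of two projections, then
$$\operatorname{tr}(P\wedge P')\ge\operatorname{tr}P+\operatorname{tr}P'-1. \tag{2.2.1}$$

Our results are simplest in the variable $x=\lambda^2$. We therefore set
$$N(B)=\mu\{\lambda>0:\lambda^2\in B\},\qquad \overline N(x)=N\bigl((x,\infty)\bigr).$$
In this notation, (1.2) says that $N$ has density about $p_k$ near $k$.

### 2.3. Behavior at high energy.

Our first result covers the distributions lighter than power laws.

**Theorem 2.3.1.** *Assume (2.1.1). Let $x\to\infty$, and let $k$ be an integer with $|x-m-k|\le1/2$. Then*
$$\overline N(x)=\mathbb P(D>k)+\bigl(1+o(1)\bigr)\,p_k\,\mathbb P\Bigl(k+\frac{S_k}{k}>x\Bigr)+o(p_{k+1}).$$

Since $p_{k+1}\le\mathbb P(D>k)$, this is an asymptotic equivalent of the tail, valid for all large $x$. It is also precise enough to take differences. The interval of length $1$ centered at $k+m$ has mass asymptotic to $p_k$. Moreover, with $\Phi$ the standard normal distribution function and $a<b$,
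$$N\Bigl(k+m+\frac{\sigma}{\sqrt k}\,(a,b]\Bigr)\sim p_k\bigl(\Phi(b)-\Phi(a)\bigr). \tag{2.3.1}$$
Thus $N$ consists asymptotically of Gaussian peaks whose widths tend to $0$.

For the Erdős–Rényi graph we can say how little mass lies between the peaks. Let $I(t)=t\log(t/d)-t+d$ for $t\ge0$, and $I(t)=\infty$ for $t<0$.

**Theorem 2.3.2.** *Let $D$ be Poisson with mean $d>0$. Let $0<a<b<1$, both different from $1-d$. Then*
$$\lim_{k\to\infty}\frac1k\log\frac{N\bigl(k+d+(a,b]\bigr)}{p_k}=-\min\bigl(I(d+a),\,I(d+b-1)\bigr).$$

The first rate comes from a vertex of degree $k$ whose neighbors have too many children. The second comes from a vertex of degree $k+1$ whose neighbors have too few. Together with (2.3.1), this evaluates the correction that Semerjian and Cugliandolo asked for. Their question on moments has the following answer.

**Corollary 2.3.3.** *If $D$ is Poisson with mean $d>0$, then, as $n\to\infty$,*
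$$\int\lambda^{2n}\,\mu(d\lambda)\sim2\,\mathbb E(D+d)^n .$$

We turn to power laws. Define the truncated mean $m_k=\mathbb E[\hat D;\hat D\le k]$ and the function
$$\psi(s)=\int_0^\infty\Bigl(e^{-isu/(1-u)}-1+isu\mathbf 1_{\{u\le1\}}\Bigr)\frac{du}{u^2}.$$
The substitution $y=u/(1-u)$ shows that $\psi$ is a Lévy–Khintchine exponent and that $\operatorname{Re}\psi(s)\le-\pi|s|/2$. Hence, for $0\le\kappa<\infty$, there is a positive measure $\varpi_\kappa$ on the line, of period $1$, such that
$$\int_{[0,1)}e^{-2\pi ilu}\,\varpi_\kappa(du)=e^{\kappa\psi(2\pi l)},\qquad l\in\mathbb Z.$$
The measure $\varpi_0$ is the counting measure on $\mathbb Z$. For $\kappa>0$ it has a nonconstant real analytic density. We define $\varpi_\infty$ to be Lebesgue measure.

**Theorem 2.3.4.** *Let $p_k$ be regularly varying of index $-\tau$ with $\tau>2$. Let $k\to\infty$ along any sequence on which $k^3p_k/\mathbb ED$ converges to some $\kappa\in[0,\infty]$. Then, for every continuous $f$ with compact support,*
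$$\frac1{p_k}\int f(x-k)\,N(dx)=\int f(u+m_k)\,\varpi_\kappa(du)+o(1).$$
*Moreover, $\overline N(x)\sim\mathbb P(D>x)$ as $x\to\infty$.*

So (1.2) holds on all intervals of fixed length if and only if $k^3p_k\to\infty$. When $\tau>3$, the mass concentrates at the points $k+m$, as in Theorem 2.3.1.

## 3. Examples.

*Example 1.* For $G(n,d/n)$ we have $m=\sigma^2=d$ and $h(k)=\log((k+1)/d)$. Let $k$ be the integer nearest to $x-d$. Theorem 2.3.1 and Cramér's estimate (4.2.3) below give
$$\overline N(x)\sim\frac{e^{-d}d^k}{k!}\Bigl(1-\Phi\bigl((x-k-d)\sqrt{k/d}\,\bigr)+\frac dk\Bigr).$$
In particular $\mu(\lambda,\infty)=(ed/\lambda^2)^{\lambda^2}\lambda^{O(1)}$, which is the integrated form of (1.1). The tail is a staircase, dropping by a factor of about $d/k$ near each point $k+d$.

*Example 2.* Let $p_k$ be proportional to $e^{-k^\beta}$ with $0<\beta<1$, or to $e^{-\log^2k}$. Then $\overline N(x)\sim\mathbb P(D>x)$, so the peaks are invisible in the first order term of the tail. Nevertheless, $N(k+m+[a,b])=o(p_k)$ whenever $0<a<b<1$.

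*Example 3.* Let $p_k=(1-a)a^k$. Then $m=2a/(1-a)$. As long as $x-m$ stays away from the integers, $\overline N(x)\sim a^{\lfloor x-m\rfloor+1}$. Here the shift by $m$ affects the leading term.

*Example 4.* Let $p_k\sim ck^{-3}$. Then $\kappa=c/\mathbb ED$ and $m_k\sim\kappa\log k$. The local profile of $N$ is a smooth periodic function, and its phase drifts logarithmically with the energy.

*Example 5.* For Poisson degrees with $d=1$, the moment of order $2n$ counts the closed walks of length $2n$ which span a tree, up to relabeling of the vertices (Bauer and Golinelli, 2001; Hainzl and de Panafieu, 2024). The sequence begins $1,3,12,57$. Entry A094149 of the On-Line Encyclopedia of Integer Sequences places it between the Bell number $B_n$ and $\binom{2n}{n}B_n$. Since $\mathbb E(D+1)^n=\mathbb ED^{n+1}$, Corollary 2.3.3 shows that it is asymptotic to $2B_{n+1}$.

## 4. Proofs.

The letters $c$ and $C$ denote positive constants which may change from line to line. For a set of vertices $U$, we write $A_U$ for the adjacency operator of the induced subgraph. We write $\mathbf 1_U$ for the projection onto $\ell^2(U)$.

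If a real symmetric matrix $B$ is supported by the edges of a forest, then
$$\|B\|\le2\sup_v\Bigl(\sum_wB_{vw}^2\Bigr)^{1/2}. \tag{4.1}$$
Indeed, $B=B_0+B_0^*$, where $B_0$ maps each vertex to its children, and $B_0^*B_0$ is diagonal.

### 4.1. Some lemmas.

Let $x$ be large and $\lambda=\sqrt x$. Call a vertex a *hub* if its degree exceeds $x/5$. Let $H$ be the set of hubs and $F$ its complement. By (4.1), $\|A_F\|\le2\lambda/\sqrt5<\lambda$.

Let $y\ne o$. If $y$ is a hub, set $Y_y=Z_y=0$. Otherwise, let $U$ consist of $y$ and its descendants in $F$, and set
$$Y_y=\lambda\langle\delta_y,(\lambda-A_U)^{-1}\delta_y\rangle,\qquad Z_y=x(Y_y-1).$$
For $y\in F$, Schur's formula gives
$$Y_y=\Bigl(1-\frac1x\sum_zY_z\Bigr)^{-1},\qquad Z_y=Y_y\sum_zY_z, \tag{4.1.1}$$
where $z$ runs over the children of $y$. There are at most $x/5$ of them. Induction on the depth for truncated trees, followed by monotone convergence, yields $1\le Y_y\le3/2$.

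Write $Y$, $Z$ and $\hat D$ for these variables and the number of children at a generic vertex. Then
$$0\le Z\le3\hat D\,\mathbf 1_{\{\hat D\le x/5\}},\qquad Z\to\hat D\ \text{ a.s. as }x\to\infty. \tag{4.1.2}$$
Let $X_j$ be a sum of $j$ independent copies of $Y$.

We eliminate the vertices of $F$ by introducing the matrix
$$M=A_{HH}+A_{HF}(\lambda-A_F)^{-1}A_{FH},$$
indexed by the hubs. It is symmetric with nonnegative entries. For a hub $v$, put
$$X(v)=\lambda M_{vv},\qquad R(v)=\lambda\sum_{w\ne v}M_{vw}\in[0,\infty].$$
Suppose that $o$ is a hub of degree $j$. Then $X(o)$ is the sum of $Y_y$ over its children, so it is distributed as $X_j$. The resolvent of a tree factorizes along paths. Hence, for a hub $w$ at depth $l\ge1$,
$$M_{ow}=\prod_y(Y_y/\lambda)\le\Bigl(\frac3{2\lambda}\Bigr)^{l-1}, \tag{4.1.3}$$
the product being over the interior vertices of the path from $o$ to $w$. It vanishes if one of them is a hub.

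Our first lemma holds for every degree distribution.

**Lemma 4.1.1.** *For $x\ge1$,*
$$\mathbb P\bigl(o\in H,\ X(o)-R(o)>x\bigr)\le\overline N(x)\le\mathbb P\bigl(o\in H,\ X(o)+R(o)>x\bigr).$$

**Proof.** Let $S$ be the set of hubs with $X+R\le x$, and let $U=F\cup S$. Since $X(v)+R(v)\ge\deg v$, the degrees in $U$ are bounded. The restriction of $M$ to $S$ has row sums at most $\lambda$, hence norm at most $\lambda$. By the Schur complement criterion, $A_U\le\lambda$. It follows that $\mathbf 1_U\wedge\mathbf 1_{(\lambda,L]}(A)=0$ for every $L$. By (2.2.1), $\mu(\lambda,L]\le\mathbb P(o\notin U)$, which gives the upper bound.

Now let $S$ be the set of hubs of degree at most $L$ with $X-R>x$. For $f\in\ell^2(S)$, set $\tilde f=f+(\lambda-A_F)^{-1}A_{FH}f$. This map is bounded and $\|\tilde f\|\ge\|f\|$. So its range is closed, and the projection $P$ onto it has trace $\mathbb P(o\in S)$. For $f\ne0$,
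$$\langle\tilde f,(A_{F\cup S}-\lambda)\tilde f\rangle=\langle f,(M-\lambda)f\rangle\ge\frac1\lambda\sum_{v\in S}\bigl(X(v)-R(v)-x\bigr)|f(v)|^2>0.$$
Thus $P\wedge\mathbf 1_{[-L',\lambda]}(A)=0$ for every $L'$. Apply (2.2.1), and let $L'$ and then $L$ tend to infinity. ∎

From here to the end of subsection 4.2 we assume (2.1.1). The integer $k$ is $x+O(1)$, and we abbreviate $h=h(k)$ and $Q=Q(k)$. Note that $h=o(x)$ and $h=o(Q)$, and that every power of $x$ is $e^{o(Q)}$. By (2.1.2), the probability $q$ that a given vertex other than the root is a hub satisfies
$$q\le\exp\bigl(-(5^{-\beta}+o(1))Q\bigr). \tag{4.1.4}$$
The sequence $h(i)/i$ is regularly varying of negative index, and $ih(i)=O(Q(i))$. Hence, for some fixed $i_0$,
$$h\,i^2/x\le CQ(i),\qquad i_0\le i\le x. \tag{4.1.5}$$

The next lemma shows that it is costly for the neighbors of a hub to make up for a missing unit of degree.

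**Lemma 4.1.2.** *Fix $L>0$ and let $\theta=L(1+h)$. Uniformly in $j\le x$ and $t>0$,*
$$\mathbb P(X_j>j+m+t)\le\exp\bigl(-\theta(t-o(1))\bigr).$$

**Proof.** By (4.1.5), $\theta i/x\le L+CLQ(i)/i$ for $i_0\le i\le x$. Ultimately $\hat p_i\le Cie^{-Q(i)}$. So (4.1.2) shows that $\mathbb E[Z^2e^{\theta Z/x}]$ is bounded. Also $\mathbb EZ\to m$ by dominated convergence. Therefore
$$\log\mathbb Ee^{\theta(X_j-j)}\le j\log\mathbb Ee^{\theta Z/x}\le\theta\,\mathbb EZ+C\theta^2/x=\theta(m+o(1)).$$
Markov's inequality finishes the proof. ∎

We can now justify the single defect approximation. Put $\delta=x^{-2}$ and
$$\Psi(y)=\sum_{j>x/5}p_j\,\mathbb P(X_j>y).$$

**Lemma 4.1.3.** *There is $c>0$ such that, for large $x$,*
$$\Psi(x+\delta)-p_ke^{-cQ}\le\overline N(x)\le\Psi(x-\delta)+p_ke^{-cQ}.$$

**Proof.** Write $X=X(o)$ and $R=R(o)$. By Lemma 4.1.1, it suffices to show that the event
$$\{o\in H,\ R>\delta,\ X+R>x\}$$
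has probability at most $e^{-(1+c)Q}$. Choose $\varepsilon\in(0,1/2)$ such that $5^{-\beta}+(1-\varepsilon)^\beta>1$.

Given $D=j$, the mean number of hubs at depth $l$ is $jm^{l-1}q$. So (4.1.3) gives $\mathbb E[R\mid D=j]\le2j\lambda q$ for large $x$. By Markov's inequality, (2.1.2) and (4.1.4), the degrees $j>(1-\varepsilon)x$ contribute at most
$$\frac{2\lambda q}{\delta}\sum_{j>(1-\varepsilon)x}jp_j\le\exp\bigl(-(5^{-\beta}+(1-\varepsilon)^\beta+o(1))Q\bigr).$$

Now condition on $D=j$ with $x/5<j\le(1-\varepsilon)x$. On our event, either $X>j+\varepsilon x/2$ or $R>\varepsilon x/2$. Since $Q=O(x(1+h))$, Lemma 4.1.2 with $L$ large bounds the probability of the first possibility by $e^{-2Q}$.

For the second, let $r=\lceil6Q/\log x\rceil$. The part $R'$ of $R$ due to hubs deeper than $r$ has mean at most $2x\lambda(3m/2\lambda)^r$, which is ultimately less than $e^{-2Q}$. Let $\nu$ be the number of hubs at depths $1,\dots,r$ having no hub strictly between them and the root. We claim that for every fixed $J$,
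$$\mathbb E\,\nu(\nu-1)\cdots(\nu-J+1)\le\bigl(Jr^2x(1+m)^rq\bigr)^J. \tag{4.1.6}$$
To see this, choose the $J$ hubs one at a time, revealing the degrees along the paths which lead to them. A new path leaves the earlier ones at one of at most $Jr$ vertices, each with at most $x$ children. It then enters an unexplored Galton–Watson tree. That tree has on average at most $r(1+m)^rq$ hubs in its first $r$ generations. This proves (4.1.6).

Since $r=o(Q)$, the right side of (4.1.6) is at most $\exp(-(5^{-\beta}+o(1))JQ)$. Taking $J\ge3\cdot5^\beta$ gives $\mathbb P(\nu\ge J)\le e^{-2Q}$. Finally, if $\nu<J$ and $R'\le1$, then $R\le J\lambda+1<\varepsilon x/2$. ∎

### 4.2. Proof of Theorems 2.3.1 and 2.3.2 and of Corollary 2.3.3.

We begin with Theorem 2.3.1. The error in Lemma 4.1.3 is $o(p_{k+1})$, because $h=o(Q)$. So we need to evaluate $\Psi(y)$ for $y=x\pm\delta$. We treat the degrees below $k$, above $k$ and equal to $k$ in turn.

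Let $x/5<j<k$. Regular variation of $h$ gives $p_j\le p_ke^{C(k-j)h}$. Since $y-j-m\ge k-j-1/2-\delta$, Lemma 4.1.2 gives $\mathbb P(X_j>y)\le e^{-\theta(k-j)/3}$. For $L$ large, these degrees contribute at most
$$2p_ke^{-\theta/4}\le2e^{-L/4}p_{k+1}.$$
As $L$ is arbitrary, their contribution is $o(p_{k+1})$.

Let $j\ge k$. The probability of a hub at depth $1$ or $2$ is at most $j(1+m)q$. Summed against $p_j$, this is $o(p_{k+1})$, so we may assume that there is no such hub. Then (4.1.1) and (4.1.2) show that each child of the root satisfies
$$\hat D\le Z\le\hat D+\frac Vx,\qquad V=\Bigl(5\hat D^2+3\sum_z\hat D_z\Bigr)\mathbf 1_{\{\hat D\le x/5\}},$$
where $z$ runs over its children and $\hat D_z$ is the number of children of $z$. Consequently
$$S_j\le x(X_j-j)\le S_j+\frac1x\sum_{i\le j}V_i, \tag{4.2.1}$$
where the $V_i$ are independent copies of $V$.

If $j>k$, the event $X_j\le y$ forces $j\le k+m+1$ and $S_j/x\le m-1/2+\delta$. By the law of large numbers its probability tends to $0$. So the degrees above $k$ contribute $\mathbb P(D>k)+o(p_{k+1})$.

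It remains to treat $j=k$. Let $G(t)=\mathbb P(S_k>t)$, and observe that $x(y-k)=k(x-k)+O(1)$. By (4.2.1), the theorem follows from two estimates:
$$\begin{gathered}\lim_{B\to\infty}\limsup_{x\to\infty}\,e^{h}\,\mathbb P\Bigl(\sum_{i\le k}V_i>Bx\Bigr)=0,\\ G(t\pm B)=(1+o(1))G(t)+o(e^{-h}),\end{gathered} \tag{4.2.2}$$
the second for fixed $B$ and uniformly in $t$.

If $h$ is bounded, these follow from Markov's inequality and the central limit theorem. Suppose that $h\to\infty$, so that $\hat D$ has all exponential moments. Take $s=c_0h/x$. For $c_0$ small, (4.1.5) shows that
$$\mathbb Ee^{2sV}\le1+\sum_{i\le x/5}\hat p_i\,e^{10si^2+Csi}$$
is bounded. So is $\mathbb EV^2$. Hence $\mathbb Ee^{sV}\le1+s\,\mathbb E[Ve^{sV}]\le1+Cs$. The probability in (4.2.2) is thus at most $e^{-c_0(B-C)h}$, which gives the first estimate.

For the second we use Cramér's theorem (Petrov, 1975, Chapter VIII). It states that for $0\le z=o(\sqrt k)$,
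$$G(km+z\sigma\sqrt k)=(1-\Phi(z))\exp\Bigl(\frac{z^3}{\sqrt k}\,\ell\Bigl(\frac z{\sqrt k}\Bigr)\Bigr)\Bigl(1+O\Bigl(\frac{1+z}{\sqrt k}\Bigr)\Bigr), \tag{4.2.3}$$
where $\ell$ is analytic near $0$. For $1\le z\le3\sqrt h$, changing $z$ by $O(k^{-1/2})$ multiplies this expression by $1+o(1)$. For larger $z$, both $G(t)$ and $G(t\pm B)$ are at most $e^{-4h}$, by monotonicity. For $z\le1$ the central limit theorem applies. This proves Theorem 2.3.1. ∎

We now prove Theorem 2.3.2. Let $x=k+d+a$ and $y=x\pm\delta$. Here $Q\sim k\log k$, so $q$ and $e^{-cQ}$ are smaller than any exponential in $k$. By (4.1.2) and dominated convergence,
$$\log\mathbb Ee^{sZ}\to d(e^s-1)\qquad\text{for every real }s.$$
Outside an event of probability at most $jq$, the variable $x(X_j-j)$ is a sum of $j$ copies of $Z$. We apply the Gärtner–Ellis theorem (Dembo and Zeitouni, 1998, Theorem 2.3.6), the limit above being finite and differentiable. For $j=k+O(1)$, it shows that $X_j-j$ satisfies the large deviation principle with speed $k$ and rate function $I$.

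The term $j=k$ of $\Psi(y)$ is therefore $p_ke^{-kI(d+a)+o(k)}$. Markov's inequality with $s=\log(1+a/d)$ gives
$$\sum_{j\le k}p_j\,\mathbb P(X_j>y)\le p_ke^{-kI(d+a)+o(k)}\sum_{i\ge0}(k/d)^ie^{-sxi}.$$
So the smaller degrees do not change the rate.

Next consider $\sum_{j>k}p_j\mathbb P(X_j\le y)$. Up to an error $q\sum_{j>k}jp_j$, only the finitely many $j\le y$ contribute. Since $I$ is nonincreasing on $(-\infty,d]$, the term $j=k+1$ has the smallest rate. The sum is $p_ke^{-kI(d+a-1)+o(k)}$ if $d+a-1>0$. If $d+a-1<0$, it is $p_k$ times a quantity smaller than any exponential, and we use the same notation in that case.

By Lemma 4.1.3, $(\overline N(k+d+a)-\mathbb P(D>k))/p_k$ is thus bounded above and below by expressions of the form
$$e^{-kI(d+a)+o(k)}-e^{-kI(d+a-1)+o(k)}.$$
Subtract the same bounds with $b$ in place of $a$. We have $I(d+b)>I(d+a)$. We also have $I(d+a-1)>I(d+b-1)$, unless both are infinite. So the two negative terms in the difference are negligible against the positive ones, and the theorem follows. ∎

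To prove the corollary, let $\xi_k$ be $S_k/k-d$ truncated at $\pm1/2$, with $\xi_0=0$. Take $D$ independent of these variables. Theorem 2.3.1 says that $\overline N(x)\sim\mathbb P(D+d+\xi_D>x)$ outside a countable set of $x$. Since $D$ is unbounded, bounded values of $x$ are negligible in high moments. Therefore
$$\int\lambda^{2n}\,\mu(d\lambda)=2\int_0^\infty nx^{n-1}\overline N(x)\,dx\sim2\,\mathbb E(D+d+\xi_D)^n .$$

The values $D<n^{3/4}$ contribute at most $(n^{3/4}+d+1)^n$ to the last expectation and to $\mathbb E(D+d)^n$. This is negligible against the contribution of $D=\lceil n^{4/5}\rceil$.

For $k\ge n^{3/4}$, put $s=n/(k+d)\le k^{1/3}$. Then $s\xi_k\to0$ in probability, and
$$\mathbb Ee^{2s\xi_k}\le1+\exp\bigl(kd(e^{2s/k}-1-2s/k)\bigr)$$
is bounded. Hence $\mathbb E(1+\xi_k/(k+d))^n\to1$, uniformly in such $k$. This proves Corollary 2.3.3. ∎

### 4.3. Proof of Theorem 2.3.4.

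For power laws the hubs need not be isolated, and we work at complex energies instead. We first show that only roots of degree close to $k$ matter. We then average over the degree of the root, which leads to a renewal problem in the complex plane.

Let $\nu_o$ be the spectral measure of $A^2$ at $\delta_o$. Put $n=\lfloor k/2\rfloor$ and $\chi_j=(1-|j-k|/n)^+$, and define
$$\varrho_k=\sum_j\chi_j\,\mathbb E[\nu_o\mid D=j].$$
The proof of the first lemma uses a decomposition into stars, as in Mihail and Papadimitriou (2002) and Krivelevich and Sudakov (2003). We add weights, because the vertices of degree much larger than $k$ are too numerous to be discarded.

**Lemma 4.3.1.** *For every bounded interval $\mathcal I$,*
$$\varrho_k(k+\mathcal I)=(1+o(1))\,N(k+\mathcal I)/p_k+o(1).$$

**Proof.** Let $P$ be the spectral projection of $A$ on $\{\lambda>0:\lambda^2\in k+\mathcal I\}$. Let $\Gamma$ be the diagonal operator equal to $\chi_jp_k/p_j$ at vertices of degree $j$ when $\chi_j>0$, and to $0$ otherwise. It is bounded uniformly in $k$. Spectral measures at vertices of a tree are symmetric, so
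$$p_k\,\varrho_k(k+\mathcal I)=2\operatorname{tr}(\Gamma P),\qquad N(k+\mathcal I)=\operatorname{tr}P .$$

Fix a small $\varepsilon>0$. Call a vertex *big* if its degree exceeds $\varepsilon k$. A neighbor of a big vertex is *private* if it is not big and has no other big neighbor. A big vertex of degree $j$ is *bad* if $j>k^2$, or if more than $\varepsilon\max(j,k)$ of its neighbors are not private.

The neighbors of a big root fail to be private independently, with a probability tending to $0$. Hence the root is bad with probability at most $\mathbb P(D>k^2)+e^{-\varepsilon k}$. This is $o(p_k)$ because $\tau>2$. Let $U$ be the set of vertices which are not bad, and let $P'=P\wedge\mathbf 1_U$. By (2.2.1), $\operatorname{tr}(P-P')=o(p_k)$. Since $\varepsilon$ is arbitrary, it suffices to show that, uniformly over unit vectors $v$ in the range of $P'$,
$$\langle v,\Gamma v\rangle=1/2+O(\varepsilon^{1/4})+o(1). \tag{4.3.1}$$

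Write $A_U=A'+A''$, where $A'$ consists of the edges joining a big vertex to a private neighbor. These edges form disjoint stars. Let $\Lambda$ be the diagonal operator $\max(1,\deg/k)^{1/2}$, which is bounded on $\ell^2(U)$. By (4.1), $\|\Lambda^{-1}A''\Lambda^{-1}\|\le2\sqrt{\varepsilon k}$. Moreover $\|(A_U-\sqrt k)v\|\le\|(A-\sqrt k)v\|\le1$ for large $k$. Thus $v'=\Lambda v$, whose norm is at least $1$, satisfies
$$\|Bv'\|\le3\sqrt\varepsilon\,\|v'\|,\qquad B=k^{-1/2}\Lambda^{-1}(A'-\sqrt k)\Lambda^{-1}. \tag{4.3.2}$$

Consider a star whose center has degree $tk$ in the tree. Let $e_1$ be the unit vector at its center and $e_2$ the normalized indicator of its leaves. In the basis $(e_1,e_2)$, the operator $B$ is within $\sqrt\varepsilon$ of
$$\begin{pmatrix}-\min(1,1/t)&\min(1,t)^{1/2}\\ \min(1,t)^{1/2}&-1\end{pmatrix}.$$
On the orthogonal complement of all these planes, $B=-1$. The displayed matrix has norm at most $2$ and determinant of modulus $1-\min(t,1/t)$. For $t=1$ its eigenvalues are $0$ and $-2$, and its kernel is spanned by $e_1+e_2$.

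So (4.3.2) implies that $v'$ is within $O(\varepsilon^{1/4})\|v'\|$ of the closed span $E$ of the vectors $e_1+e_2$ of the stars with $|t-1|\le\varepsilon^{1/4}$. We have $\|\Lambda^{-1}\|\le1$, and $\Lambda=1+O(\varepsilon^{1/4})$ on these stars. Hence $v$ is within $O(\varepsilon^{1/4})$ of $E$.

A vector of $E$ has half its squared norm on the centers, where $\Gamma=1+O(\varepsilon^{1/4})+o(1)$. The other half is on the leaves, where $\Gamma=0$. This gives (4.3.1). ∎

Let $w=x+i\eta$ with $\eta>0$. Let $\hat\nu$ be the spectral measure, at its root, of the squared adjacency operator of the Galton–Watson tree with offspring $\hat D$. From now on,
$$Y=\int\frac{w}{w-t}\,\hat\nu(dt)=1+\int\frac t{w-t}\,\hat\nu(dt).$$
Thus $\operatorname{Im}Y\le0$ and $|Y|\le|w|/\eta$. Let $W_j=Y_1+\dots+Y_j$ be a sum of independent copies of $Y$. Schur's formula (see Bordenave and Lelarge, 2010) gives
$$Y\overset{d}=\frac{w}{w-W_{\hat D}},\qquad\int\frac{\varrho_k(dt)}{w-t}=\sum_j\chi_j\,\mathbb E\frac1{w-W_j}. \tag{4.3.3}$$

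Resonances make $Y$ occasionally very large. The next lemma shows that $Y$ is nonetheless close to $1$ in mean. The proof goes by continuity in $\eta$, as is customary for local laws of random matrices.

**Lemma 4.3.2.** *Fix $\eta_0>0$. As $x\to\infty$, uniformly in $\eta_0\le\eta\le x$,*
$$\alpha:=\mathbb E|Y-1|\le x^{-\min(1,\tau-2)+o(1)}.$$

**Proof.** Suppose first that $\eta=x$. Then $t/|w-t|\le2\min(1,t/x)$. Since $\hat\nu$ has mean $\hat D$, Jensen's inequality gives $\alpha\le2\mathbb E\min(1,\hat D/x)\to0$. Moreover, $\alpha$ is continuous in $\eta$. It therefore suffices to prove the bound under the assumption $\alpha\le1/4$.

We use the representation (4.3.3) of $Y$. If $|Y|\le8$, then $|Y-1|\le\min(9,8|W_{\hat D}|/x)$. Hence
$$\alpha\le\mathbb E\min(9,10\hat D/x)+2\sum_j\hat p_jb_j,\qquad b_j=\mathbb E\Bigl[\frac{|w|}{|w-W_j|};\ |w-W_j|<\frac{|w|}8\Bigr]. \tag{4.3.4}$$
The first term is $x^{-\min(1,\tau-2)+o(1)}$.

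By the maximal ergodic inequality, with probability at least $1/2$ we have $\sum_{i\le l}|Y_i-1|\le l/2$ for all $l$. So, after a visit of $\operatorname{Re}W_j$ to an interval of length $1$, there is probability at least $1/2$ that no visit occurs after time $j+2$. The expected number of visits is therefore at most $6$, from any starting point.

Let $T$ be the first $j$ with $|w-W_j|<|w|/8$. Apply the strong Markov property at $T$ and sum over unit intervals, using $|w-W_j|\ge\eta_0$. This gives
$$\sum_{j\le J}b_j\le Cx\log x\ \mathbb P(T\le J). \tag{4.3.5}$$
If $J\le x/2$, the event $T\le J$ implies $\sum_{i\le J}|Y_i-1|\ge3x/8$. Its probability is then at most $3J\alpha/x$.

By (4.3.5), the indices $j>x/4$ contribute at most $x^{2-\tau+o(1)}$ to (4.3.4). For $x^{1/4}<j\le x/4$, apply (4.3.5) on dyadic blocks. These indices contribute at most $\alpha x^{(2-\tau)/4+o(1)}$.

For $j\le x^{1/4}$ we use imaginary parts. We have $|\operatorname{Im}Y|=\eta\int t|w-t|^{-2}\hat\nu(dt)$. Splitting the integral at $t=2x$ gives
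$$|Y-1|^2\le\int\frac{t^2}{|w-t|^2}\,\hat\nu(dt)\le\frac{2x}\eta|\operatorname{Im}Y|+4 .$$
So $|\operatorname{Im}Y|\ge\eta|Y-1|^2/(4x)$ whenever $|Y-1|\ge3$. On the event defining $b_j$, the terms $|Y_i-1|$ which are at least $3$ add up to at least $x/4$. The Cauchy–Schwarz inequality yields $|w-W_j|\ge\eta x/(64j)$. Hence $b_j\le Cj^2\alpha/x\le C\alpha x^{-1/2}$.

Altogether $\alpha\le x^{-\min(1,\tau-2)+o(1)}+\alpha/2$, which proves the lemma. ∎

Now take $w=k+u+i\eta$, with $u\in\mathbb R$ and $\eta>0$ fixed. For $s\ge0$, let $\varphi(s)=\mathbb Ee^{-isY}$. Since $\operatorname{Im}Y\le0$,
$$|\varphi(s)|\le1,\qquad|\varphi(s)-e^{-is}|\le s\alpha,\qquad|\varphi'(s)+ie^{-is}|\le(1+s)\alpha. \tag{4.3.6}$$
The transition at exponent $3$ comes from the next lemma.

**Lemma 4.3.3.** *Let $S>1$. The following hold uniformly in $1\le s\le S$.*

*(i) If $\kappa=\infty$, then $k(1-|\varphi(s)|)\to\infty$.*

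*(ii) If $\kappa<\infty$, then $\varphi(s)=\exp\bigl(-is(1+m_k/k)+\kappa\psi(s)/k+o(1/k)\bigr)$.*

**Proof.** Write $W=W_{\hat D}$. Then $Y-1=W/(w-W)$ and $\mathbb E[\,|W-\hat D|\mid\hat D]\le\alpha\hat D$.

(i) Let $\omega=\overline{\varphi(s)}/|\varphi(s)|$, which is $e^{is}+o(1)$. We have $1-\operatorname{Re}\zeta\ge|1-\zeta|^2/2$ on the unit disc. Hence
$$1-|\varphi(s)|\ge\tfrac12\,\mathbb E|1-\omega e^{-isY}|^2 .$$
Let $\varepsilon=1/(4S)$, and condition on $t=\hat D/k\in[\varepsilon,2\varepsilon]$. Then $Y-1=t/(1-t)+o(1)$ in probability, and $st/(1-t)\in[\varepsilon,1]$. Therefore
$$1-|\varphi(s)|\ge c\,\mathbb P(\varepsilon k\le\hat D\le2\varepsilon k)\ge ck^2p_k ,$$
and $k^3p_k\to\infty$.

(ii) Here $\tau\ge3$, so that $m_k=k^{o(1)}$ and $\alpha m_k\to0$. Set $g(\zeta)=e^{-is\zeta/(1-\zeta)}-1$. Then $e^{is}\varphi(s)-1=\mathbb Eg(W/w)$ and $|g(W/w)|\le2$. Let $0<\varepsilon<1/8$.

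On $(\varepsilon,\infty)$, the measures $k\,\mathbb P(\hat D/k\in dt)$ converge weakly to $\kappa t^{-2}dt$. The function $g$ is continuous except at $1$. Therefore
$$k\,\mathbb E[g(W/w);\hat D>\varepsilon k]\to\kappa\int_\varepsilon^\infty g(t)\,\frac{dt}{t^2}.$$
If $\hat D\le\varepsilon k$, then $|g(W/w)-g(\hat D/w)|\le C|W-\hat D|/k$, and $g(\hat D/w)=-is\hat D/w+O(\hat D^2/k^2)$. By Karamata's theorem, $\mathbb E[\hat D^2;\hat D\le\varepsilon k]/k\to\kappa\varepsilon$. Hence
$$k\,\mathbb E[g(W/w);\hat D\le\varepsilon k]=-is\Bigl(m_k-\kappa\int_\varepsilon^1\frac{dt}t\Bigr)+O(\varepsilon)+o(1).$$
Add the two estimates, let $\varepsilon\to0$, and use $m_k^2=o(k)$. ∎

We can now prove the theorem. Write $1/a=-i\int_0^\infty e^{isa}ds$ for $\operatorname{Im}a>0$, as in Dorogovtsev, Goltsev, Mendes and Samukhin (2003). Then (4.3.3) gives
$$\int\frac{\eta\,\varrho_k(dt)}{(t-k-u)^2+\eta^2}=\operatorname{Re}\int_0^\infty e^{isw}K(s)\,ds, \tag{4.3.7}$$
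where
$$K=\sum_j\chi_j\varphi^j=\frac{\varphi^{k-n+1}}n\Bigl(\frac{1-\varphi^n}{1-\varphi}\Bigr)^2 .$$
Since $|K|\le n$, the range $s>\log^2k$ contributes $o(1)$.

Let $J_l=\{s\ge0:|s-2\pi l|\le\pi\}$, with $l=O(\log^2k)$. By (4.3.6) and Lemma 4.3.2, $\operatorname{Im}\varphi$ has derivative at most $-1/2$ where $|s-2\pi l|\le1$. It vanishes there at a point $s_l$, with $s_0=0$. On the rest of $J_l$ we have $|1-\varphi|\ge1/2$. So $|1-\varphi(s)|\ge c|s-s_l|$ on $J_l$, and
$$|K(s)|\le\frac{Cn\,|\varphi(s)|^{k-n}}{1+n^2(s-s_l)^2},\qquad s\in J_l. \tag{4.3.8}$$
In particular, $J_l$ contributes $O(e^{-2\pi l\eta})$ to (4.3.7), uniformly in $k$. We may therefore take the limit separately for each $l$.

On $J_0$, put $s=z/n$. By (4.3.6), for fixed $z$,
$$\frac1ne^{isw}K(s)\to\int_{-1}^1(1-|t|)e^{-izt}\,dt .$$
By (4.3.8) and dominated convergence, the integral over $J_0$ tends to $\pi$.

Let $l\ge1$. If $\kappa=\infty$, the integral over $J_l$ tends to $0$, by (4.3.8) and Lemma 4.3.3 (i). If $\kappa<\infty$, put $s_l'=2\pi l/(1+m_k/k)$ and $s=s_l'+z/n$. Note that $ks_l'=2\pi l(k-m_k)+o(1)$. Lemma 4.3.3 (ii) gives $s_l-s_l'=O(1/k)$ and, for fixed $z$,
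$$\frac1ne^{isw}K(s)=e^{2\pi il(u-m_k+i\eta)}\int_{-1}^1(1-|t|)\,e^{\kappa\psi(2\pi l)(1+t/2)}e^{-izt}\,dt+o(1).$$
We integrate in $z$, using (4.3.8) for domination and Fourier inversion at $t=0$. The integral over $J_l$ is then $2\pi e^{\kappa\psi(2\pi l)}e^{2\pi il(u-m_k+i\eta)}+o(1)$.

Thus (4.3.7) equals
$$\pi+2\pi\operatorname{Re}\sum_{l\ge1}e^{\kappa\psi(2\pi l)}e^{2\pi il(u-m_k+i\eta)}+o(1),$$
the sum being absent when $\kappa=\infty$. The main term is
$$\int\frac{\eta\,\varpi_\kappa(dt)}{(t+m_k-u)^2+\eta^2}.$$
Pass to a subsequence on which $m_k$ converges modulo $1$. The Poisson integrals of the positive measures $\varrho_k(k+\cdot)$ then converge everywhere in the upper half-plane to that of a translate of $\varpi_\kappa$. By uniqueness in the Herglotz representation, the measures converge vaguely. Lemma 4.3.1 now gives the first assertion of the theorem.

For the second, take $f(u)=(1-|u|)^+$. Its integer translates add up to $1$, so $\int f(u+m_k)\varpi_\kappa(du)=1$ for every $\kappa$. Every sequence has a subsequence on which $k^3p_k$ converges in $[0,\infty]$. Hence $\int f(x-k)N(dx)\sim p_k$ along all the integers. Summing over $k$ gives $\overline N(x)\sim\mathbb P(D>x)$. ∎
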